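\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\sectionfont{\centering\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\WM}{WM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\FW}{\mathrm{FWeil}}
\newcommand{\LW}{\mathrm{LWeil}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rf}{\mathfrak{f}}
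\newcommand{\fG}{\mathfrak{G}}
\newcommand{\oV}{\overline{V}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{center}
{\large\scshape A direct construction of the Witt-metaplectic lift\\ for tame $p$-adic groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the main theorem of Fintzen and Kaletha, which lifts the symplectic action in Yu's construction to a genuine homomorphism from a double cover to the Witt-metaplectic group. On a dense open subset of a compact unitary group we define the lift by a closed formula, and we deduce its multiplicativity from one Gaussian integral. The construction treats split, unramified and ramified weights alike, and needs no $\chi$-data, spinor norms or lattice chains. The comparison with the linear Weil representation becomes a rank one computation, which also reproves the existence of the sign character of Fintzen--Kaletha--Spice.
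\end{abstract}

\tableofcontents

\section{Introduction}

Fintzen and Kaletha \cite{FK} have recast Yu's construction of supercuspidal representations \cite{Yu01} so that its input is a genuine representation of a double cover of a twisted Levi subgroup. The quadratic twist of \cite{FKS23} then no longer has to be inserted by hand. Their construction and its applications rest on \cite[Theorem 4.2.3]{FK}, which is announced there as Theorem 1.1.1. We give a new proof of all parts of that theorem and of its symplectic counterpart \cite[Theorem 2.5.3]{FK}.

\subsection{A brief summary of the result}

Let $G$ be a tame connected reductive group over a non-archimedean local field $F$ of odd residual characteristic $p$. A datum for Yu's construction provides a twisted Levi subgroup $G^0$, a point $x$ of its building, and a symplectic form $\eta$ on $V=\Lie(G)/\Lie(G^0)$. It also provides a finite symplectic space $\oV$ with an action $\bar\jmath:G^0_x\to\Sp(\oV)$. Let $G^0_{\pm,x}$ be the double cover of $G^0_x$ from \cite{Kal19}. Let $\WM(\oV)$ be the Witt-metaplectic extension of $\Sp(\oV)$ by $\mu_8$, which is called $\WM_\gamma(\oV)$ in \cite{FK}.

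\begin{thm}[Fintzen--Kaletha; see Theorem \ref{thm:main} for the precise form]
There is a unique genuine homomorphism $\tilde\jmath:G^0_{\pm,x}\to\WM(\oV)$ lifting $\bar\jmath$ such that
\[ \tilde\jmath(\dot s)=\gamma_\psi(q_{\tilde s})\boxtimes\bar\jmath(s),\qquad q_{\tilde s}(v)=\eta(\tilde sv,v), \]
whenever the action of $\dot s$ on $V$ has order prime to $p$ and is the norm of $\tilde s$. It is independent of the auxiliary choices, and all its values are explicit. The Fourier--Weil representation and the linear Weil representation are related by
\[ \tilde\jmath^*\FW=\bar\jmath^*\LW\otimes\chi_{G^0}^{-1}\otimes\epsilon, \]
where $\chi_{G^0}$ and $\epsilon$ are given by the $\chi$-data and the sign character of \cite{FKS23}.
\end{thm}

\subsection{The idea of the proof}

The proof in \cite{FK} starts from the prescribed values and extends them using the Jordan decomposition. It shows that the result is multiplicative by identifying its ratio to the linear section of $\WM(\oV)$ with the product of a spinor norm and a character built from $\chi$-data. This takes a theory of atomic lattice chains, a reduction to Siegel Levi subgroups with a case analysis, orientations of Lagrangians, and a normal form for nilpotent symplectic endomorphisms. A further step passes from one twisted Levi subgroup to a tower.

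We start instead from the elements $g$ for which $g-1$ is invertible \emph{on the $F$-vector space $V$}. The elements without fixed vectors in $\oV$ can be scarce, but those without fixed vectors in $V$ are dense in the relevant unitary group. Write $\oV=L/L^+$ for lattices $L^+\subset L$. To such a $g$ we attach the element
\[ \omega(g)=\Big(\text{phase of }\int_{L^+}\psi\big(\hf\eta((g-1)^{-1}w,w)\big)\,dw\Big)\boxtimes\bar g \]
of $\WM(\oV)$. Completing a square shows that $\omega(g)\omega(h)\omega(gh)^{-1}$ is the Weil index of the form attached to
\[ (g-1)^{-1}(gh-1)(h-1)^{-1}. \]
On a unitary group this form is Hermitian, so its Weil index depends only on its determinant. That determinant is visibly a coboundary, and the double cover is what is needed to absorb it. The resulting map extends from the dense set to the whole group. At an element of order prime to $p$ the integrand is $1$, which gives the prescribed value.

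This argument handles the whole tower at once. It applies to any lattice $L$ with $\fp L\subset L^+\subset L$ and any \'etale algebra with involution, tame or not. The characters $\chi_{G^0}$ and $\epsilon$ enter only afterwards, when two homomorphisms that are already known to exist are compared on tori.

\subsection{Earlier work}

The statement of the theorem, including the form $q_{\tilde s}$, is due to Fintzen and Kaletha. We take definitions from \cite{FK}, but use none of the results proved there.

Our method is modelled on the splitting of the metaplectic cover over a $p$-adic unitary group, given explicitly by Kudla \cite{Kud94} and in a model-independent form by Murase \cite{Mur01}. Pan \cite{Pan01} and Oi \cite{Oi18} compared Kudla's splitting with the generalized lattice model, and a quadratic character already appears in that comparison. We do not quote these results, since what we need can be proved directly with finite-dimensional operators.

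Gaussian kernels built from the Cayley transform, and their composition law, go back to Howe \cite{How88}; see also \cite{GH07,Tho13}. The extension of a homomorphism from generic elements is a device of Weil \cite[\S42]{Wei64}. In the absence of symmetric ramified weights, Takaya \cite{Tak26} has obtained the twisted Heisenberg--Weil representation directly from Weil representations of finite general linear and unitary groups. What is new here is the closed formula for the lift and the proof that it yields.

\subsection{The structure of this paper}

The lift is constructed for unitary groups in \S\S\ref{sub:gauss}--\ref{sub:symmain}. In \S\ref{sub:spinor}, which is not used later, we recover the spinor norm formula of \cite[Theorem 2.5.3(2)]{FK}. In \S\ref{sec:reductive} we deduce the theorem for reductive groups. Appendix \ref{app} states the standard facts that we need about Weil indices and finite Weil representations, and proves a short lemma on unipotent elements.

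\section{Symplectic theory}

Let $\cO$, $\fp$ and $\rf$ be the ring of integers, the maximal ideal and the residue field of $F$. Fix a character $\psi$ of $F$ that is trivial on $\fp$ and non-trivial on $\cO$. The \emph{phase} of $z\in\mathbb C^\times$ is $\ph(z)=z/|z|$. We write $a\sim b$ if two numbers or operators differ by a positive real factor, so Haar measures need not be normalized. The quadratic character of a finite field $k$ is $\sgn_k$.

\begin{fct}\label{fct:jordan}
In a profinite group with an open pro-$p$ subgroup, every element is a commuting product $su$ with $s$ of finite order prime to $p$ and $u$ topologically unipotent. Any homomorphism to a finite group sends $u$ to an element of $p$-power order.
\end{fct}

Indeed, a procyclic subgroup is the product of a finite group of order prime to $p$ and a pro-$p$ group. The second claim needs no continuity, because $u$ is an $m$-th power for every $m$ prime to $p$.

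\subsection{Gaussian integrals over a lattice}\label{sub:gauss}

Let $(V,\eta)$ be a symplectic $F$-vector space. We write $B^*$ for the adjoint of an endomorphism $B$. Let $L\subset V$ be a lattice such that
\begin{equation}\label{eq:lattice}
\fp L\subset L^+\subset L,\qquad\text{where } L^+=\{v\in V\mid \eta(v,L)\subset\fp\}.
\end{equation}
Then $\zeta=\psi\circ\eta$ is a non-degenerate alternating bicharacter of $\oV=L/L^+$. Let $\rho$ be its Heisenberg representation (\S\ref{sub:fweil}), viewed as a function on $L$.

Call $g\in\Sp(V)$ \emph{free} if $g-1$ is invertible on $V$. For a free $g$ put
\[ Q_g(w)=\hf\eta\big((g-1)^{-1}w,w\big). \]
The adjoint of $(g-1)^{-1}$ is $-g(g-1)^{-1}$. Expanding therefore gives, for all $v,w\in V$,
\begin{equation}\label{eq:shift}
Q_g\big(w+(g-1)v\big)=Q_g(w)+\hf\eta\big((g+1)v,w\big)+\hf\eta(v,gv).
\end{equation}
If $g$ also stabilizes $L$, let $\bar g$ be its image in $\Sp(\oV)$ and set
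\[ \theta(g)=\ph\int_{L^+}\psi(Q_g(w))\,dw,\qquad \omega(g)=\theta(g)\boxtimes\bar g\in\WM(\oV). \]
By \S\ref{sub:index} the integral is non-zero and $\theta(g)\in\mu_4$.

\begin{pro}\label{pro:product}
Suppose that $g,h\in\Sp(V)$ stabilize $L$ and that $g,h,gh$ are free. Then $B=(g-1)^{-1}(gh-1)(h-1)^{-1}$ satisfies $B^*=-B$, and
\[ \omega(g)\,\omega(h)=\gamma_\psi\big(\hf\eta(Bv,v)\big)\cdot\omega(gh). \]
\end{pro}

\begin{proof}
We have $B=(g-1)^{-1}+(h-1)^{-1}+1$. Hence $B^*=-B$, and the form $\hf\eta(Bv,v)$ equals $Q_g+Q_h$ and is non-degenerate.

\underline{Step 1: An operator for $\omega(g)$.} Put
\[ W(g)=\int_L\psi(Q_g(w))\rho(w)\,dw. \]
For $v,w\in L$ the product rule for $\rho$ gives
\[ \rho(gv)\rho(w)\rho(-v)=\psi\big(\hf\eta((g+1)v,w)+\hf\eta(v,gv)\big)\,\rho\big(w+(g-1)v\big). \]
So \eqref{eq:shift} shows that $\rho(gv)W(g)\rho(-v)=W(g)$. Since $\tr\rho(w)$ vanishes outside $L^+$, we also have $\tr W(g)\sim\theta(g)$. By \eqref{eq:fweil} and Schur's lemma, $W(g)\sim\FW(\omega(g))$.

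An element of $\WM(\oV)$ is determined by its image in $\Sp(\oV)$ and the phase of its trace. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\tr\big(W(g)W(h)\big)\sim\gamma_\psi(Q_g+Q_h)\,\theta(gh).
\end{equation}
For a lattice $M\supset L$ define
\[ I(M)=\int_{x\in M,\ x+y\in L^+}\psi(P(x,y))\,dx\,dy,\qquad P(x,y)=Q_g(x)+Q_h(y)+\hf\eta(x,y). \]
Then $\tr(W(g)W(h))\sim I(L)$.

\underline{Step 2: $I(M)=I(L)$.} For $n\in L^+$, the substitution $x\mapsto x+(g-1)n$ preserves the domain of integration. By \eqref{eq:shift} it adds to $P$ the quantity
\[ \hf\eta((g+1)n,x)+\hf\eta(n,gn)+\hf\eta((g-1)n,y). \]
This is congruent to $\eta(n,x)$ modulo $\fp$, because $x+y\in L^+$ and $\eta(L^+,L^+)\subset\fp$. Averaging over $n\in L^+$ multiplies the integrand by the characteristic function of $\{x\in L\}$.

\underline{Step 3: Completing the square.} Given $w\in L^+$, put
\[ v=(gh-1)^{-1}w,\qquad x_w=(g-1)hv,\qquad y_w=(h-1)v, \]
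so that $x_w+y_w=w$. Expand $P(x_w+t,y_w-t)$ using \eqref{eq:shift}. The terms linear in $t$ add up to
\[ \hf\eta((g+1)hv,t)-\hf\eta((h+1)v,t)+\hf\eta(t,w)=0. \]
The constant terms add up to
\[ \hf\eta(hv,ghv)+\hf\eta(v,hv)+\hf\eta(ghv-hv,hv-v)=\hf\eta(v,ghv)=Q_{gh}(w). \]
Thus $P(x_w+t,y_w-t)=Q_{gh}(w)+(Q_g+Q_h)(t)$. If $M$ contains $x_w$ for all $w\in L^+$, then
\[ I(M)=\int_{L^+}\psi(Q_{gh}(w))\,dw\cdot\int_M\psi\big((Q_g+Q_h)(t)\big)\,dt. \]
For large $M$ the last integral has phase $\gamma_\psi(Q_g+Q_h)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Unitary groups and their double covers}\label{sub:unitary}

Let $E=\prod_jE_j$, where $E_j$ is a quadratic \'etale algebra over a finite separable extension $F_j$ of $F$. Write $e\mapsto e^*$ for its involution and $E_0=\prod_jF_j$ for the fixed algebra. Let $\kappa:E_0^\times\to\{\pm1\}$ be the product of the norm residue characters of the $E_j/F_j$. Fix $a\in E^\times$ with $a^*=-a$.

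Assume that $V$ is an $E$-module and that $\eta(ev,w)=\eta(v,e^*w)$. An $E$-linear automorphism $B$ has a determinant $\det B\in E^\times$, computed over each field factor of $E$, and $\det(B^*)=(\det B)^*$. Let $U$ be the group of $E$-linear elements of $\Sp(V)$. By Hilbert's Theorem 90,
\[ \widetilde U=\{(g,\delta)\in U\times E^\times\mid \det g=\delta/\delta^*\} \]
is an extension of $U$ by $E_0^\times$. Its pushout along $\kappa$ is a double cover $U_\pm$. The groups $U$ are the polarizable twisted Levi subgroups of \cite{FK}, and $U_\pm$ is the cover of \cite[Definition 2.4.4]{FK}.

A subscript $L$ will denote the stabilizer of $L$. A genuine homomorphism on $U_{L,\pm}$ is the same as a homomorphism on $\widetilde U_L$ that restricts to $\kappa$ on $E_0^\times$.

\begin{dfn}
Let $s\in U$ have finite order prime to $p$. An \emph{antinorm} of $s$ is an $E$-linear automorphism $\tilde s$ of $V$ such that $\tilde s=s\tilde s^*$ and $\tilde s$ is the identity on $V^s$. Its \emph{norm} $N(\tilde s)$ is the element $(s,\det\tilde s)$ of $\widetilde U$, or its image in $U_\pm$. We put $q_{\tilde s}(v)=\eta(\tilde sv,v)$.
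\end{dfn}

Taking adjoints shows that $\tilde s$ commutes with $s$. It therefore respects the orthogonal decomposition $V=V^s\oplus V_s$, where $V_s=(s-1)V$. Antinorms always exist: one may take $a(1-s)$ on $V_s$.

\begin{lem}\label{lem:herm}
Let $D=\{d\in E^\times\mid d^*=\det(-1)\,d\}$. There is a unique function $\gamma_V:D\to\mu_4$ such that
\[ \gamma_V(cd)=\kappa(c)\gamma_V(d),\qquad \gamma_V(\det B)=\gamma_\psi\big(\hf\eta(Bv,v)\big) \]
for all $c\in E_0^\times$, $d\in D$ and all $E$-linear automorphisms $B$ with $B^*=-B$. It satisfies
\begin{equation}\label{eq:kappa}
\gamma_V(d_1)\gamma_V(d_2)=\kappa(d_1d_2),
\end{equation}
and $\gamma_{V_1\oplus V_2}(d_1d_2)=\gamma_{V_1}(d_1)\gamma_{V_2}(d_2)$ for an orthogonal sum of $E$-modules.
\end{lem}

\begin{proof}
The set $D$ is an $E_0^\times$-torsor containing every $\det B$, and $B=a$ is allowed. So we must show that replacing $B$ by $B'$ multiplies the Weil index by $\kappa(\det B'/\det B)$.

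We may assume $E=E_j$. If $E$ is split, then $\kappa=1$ and all the forms are hyperbolic. Otherwise write $\eta=\tr_{E/F}\circ\,\Phi$ with $\Phi$ skew-Hermitian. Then $\Phi(Bv,w)$ is Hermitian and $\hf\eta(Bv,v)=\tr_{E_0/F}\Phi(Bv,v)$. Diagonalize this Hermitian form and apply \eqref{eq:normform}. The Weil index is $\kappa$ of the Gram determinant, times a constant independent of $B$. In a fixed basis the Gram determinant is proportional to $\det B$. This proves existence and uniqueness.

Replacing $B$ by $B^*=-B$ inverts the Weil index, so $\gamma_V(d^*)=\gamma_V(d)^{-1}$. Hence $\gamma_V(d_1)\gamma_V(d_2)=\kappa(d_1/d_2^*)=\kappa(d_1d_2)$. The last claim follows by taking $B=B_1\oplus B_2$.
\end{proof}

\subsection{The lift for unitary groups}\label{sub:symmain}

\begin{lem}[Weil]\label{lem:chunk}
Let $\Omega$ be a dense open subset of a topological group $\mathcal G$. Let $J$ be a map from $\Omega$ to a group such that $J(xy)=J(x)J(y)$ whenever $x,y,xy\in\Omega$. Then $J$ extends uniquely to a homomorphism on $\mathcal G$.
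\end{lem}

\begin{proof}
Any finitely many translates of $\Omega$ meet. An extension must be given by $J(g)=J(gx)J(x)^{-1}$ for $x\in\Omega\cap g^{-1}\Omega$. Given two choices $x,y$, pick $z\in\Omega\cap g^{-1}\Omega\cap x\Omega\cap y\Omega$. Then $J(z)=J(x)J(x^{-1}z)$ and $J(gz)=J(gx)J(x^{-1}z)$. So $x$ and $z$ give the same value, and likewise $y$ and $z$. Multiplicativity follows by choosing $x$ with $x,hx,ghx\in\Omega$.
\end{proof}

\begin{thm}\label{thm:unitary}
Let $L$ satisfy \eqref{eq:lattice}.
\begin{enumerate}
\item There is a unique genuine homomorphism $J:U_{L,\pm}\to\WM(\oV)$ lifting $g\mapsto\bar g$ such that
\[ J(N(\tilde s))=\gamma_\psi(q_{\tilde s})\boxtimes\bar s \]
for every $s\in U_L$ of finite order prime to $p$ and every antinorm $\tilde s$ of $s$.
\item If $g\in U_L$ is free, then
\begin{equation}\label{eq:J}
J(g,\delta)=\gamma_V\big(\delta^*\det(g-1)\big)\cdot\omega(g).
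\end{equation}
\item Let $s,\tilde s$ be as in (1). Let $\dot u\in U_{L,\pm}$ be topologically unipotent, with image $u\in U_L$ commuting with $s$. Then, in the notation of \S\ref{sub:unip},
\[ J(N(\tilde s)\dot u)=\gamma_\psi(q_{\tilde s})\,\tilde\gamma(q_{\bar u}|\oV^{s})\boxtimes\bar s\bar u. \]
\end{enumerate}
\end{thm}

\begin{proof}
\underline{Uniqueness.} Two such lifts differ by a homomorphism $U_L\to\mu_8$ that kills all elements of order prime to $p$. It is trivial by Fact \ref{fct:jordan}.

\underline{Existence, and (2).} Let $\Omega\subset\widetilde U_L$ be the open set where $g$ is free. It is dense. Indeed, we may multiply $(g,\delta)$ by $(e/e^*,\det e)$ for $e\in E$ close to $1$, and the $F$-determinant of $eg-e^*$ is a non-zero polynomial function of $e$.

For $x=(g,\delta)\in\Omega$ put $d(x)=\delta^*\det(g-1)$. It lies in $D$, because
\[ d(x)^*=\delta\det(g^{-1}-1)=\delta^*\det(1-g). \]
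Define $J$ on $\Omega$ by \eqref{eq:J}. Let $x,y,xy\in\Omega$ lie over $g,h,gh$. The operator $B$ of Proposition \ref{pro:product} is $E$-linear and has determinant $d(xy)/(d(x)d(y))$. That proposition and \eqref{eq:kappa} give
\[ J(x)J(y)=\kappa\big(d(x)d(y)\big)\,\gamma_V\Big(\frac{d(xy)}{d(x)d(y)}\Big)\,\omega(gh)=J(xy). \]
By Lemma \ref{lem:chunk}, $J$ extends to a homomorphism on $\widetilde U_L$ lifting $g\mapsto\bar g$. It is genuine, since $J(cx)=\kappa(c)J(x)$ for $c\in E_0^\times$ and $x\in\Omega$.

Let $s\in U_L$ have order $m$ prime to $p$, and suppose first that $s$ is free. Then $\sum_{i<m}s^i=0$, so $s-1$ divides $m$ in $\mathbb Z[s]$ and is an automorphism of $L^+$. Hence $Q_s(L^+)\subset\fp$ and $\theta(s)=1$. Moreover
\[ d(N(\tilde s))=\det\big((s-1)\tilde s^*\big)=\det(\tilde s-\tilde s^*),\qquad q_{\tilde s}(v)=\hf\eta\big((\tilde s-\tilde s^*)v,v\big). \]
Lemma \ref{lem:herm} with $B=\tilde s-\tilde s^*$ gives the value required in (1).

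For general $s$, the projector $\frac1m\sum_{i<m}s^i$ preserves $L$. So $L$ is the sum of its intersections with $V_1=V^s$ and $V_2=V_s$. Let $J_1,J_2$ be the homomorphisms constructed for these two spaces. We claim that $J(x_1\oplus x_2)=J_1(x_1)\oplus J_2(x_2)$. Both sides are homomorphisms. They agree on the dense open set $\Omega_1\times\Omega_2$, because both $\gamma_V$ and $\theta$ in \eqref{eq:J} are multiplicative in orthogonal sums. So they agree everywhere. Now $N(\tilde s)=1\oplus N(\tilde s|_{V_2})$ and $q_{\tilde s}$ vanishes on $V_1$, so the free case applies.

\underline{Proof of (3).} By Fact \ref{fct:jordan}, $J(\dot u)$ is a lift of $\bar u$ of $p$-power order. Apply (1) and Lemma \ref{lem:unip}.
\end{proof}

Let $c(g)\in\mu_8$ be the phase of $\tr\LW(g)$, as in \S\ref{sub:lweil}. By Schur's lemma there is a genuine character $\xi:U_{L,\pm}\to\mu_8$ such that
\begin{equation}\label{eq:xi}
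\FW(J(\dot g))=\xi(\dot g)\,\LW(\bar g),\qquad\text{and}\qquad \xi(N(\tilde s))=\gamma_\psi(q_{\tilde s})\,c(\bar s)^{-1}.
\end{equation}

\subsection{The spinor norm}\label{sub:spinor}

Theorem \ref{thm:unitary} contains the first part of \cite[Theorem 2.5.3]{FK}, and we now prove the second. As in \cite[Lemma 2.5.1]{FK} we use Zassenhaus' formula, but the antinorm $a(1-s)$ shortens the computation.

Assume that $E/F$ is tame and that $L$ is an $\cO_E$-lattice with $\fp_EL\subset L^+\subset L$, where $\fp_E$ is the radical of $\cO_E$. This is the case for the $\Lambda$-centers considered in \cite{FK}. Assume that $a_j$ is a unit whenever $E_j/F_j$ is not ramified. Let $\fG$ be the Gauss sum of \S\ref{sub:index}, and $f_j$ the residue degree of $F_j/F$.

Define an extension $\chi=\prod\chi_j$ of $\kappa$ to $E^\times$ as follows. If $E_j/F_j$ is split, $\chi_j$ is trivial. If it is unramified, $\chi_j$ is unramified quadratic. If it is ramified, $\chi_j$ is the tame extension with $\chi_j(a_j)=\fG^{f_j}$.

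The form $\eta_a(v,w)=\eta(av,w)$ is symmetric. Define a lattice $L_a$ by taking $L$ in the factors that are not ramified, and $\fp_E^{-k-1}L^+$ in a ramified factor where $a$ has valuation $2k+1$. Its dual $L_a^+$ for $\eta_a$ is $L^+$, respectively $\fp_E^{-k}L$. So $\oV_a=L_a/L_a^+$ carries a non-degenerate symmetric form $\bar\eta_a$. As a $U_L$-module it is $L/L^+$, respectively $L^+/\fp_EL$. Let $\sn$ be the spinor norm for the quadratic form $\bar\eta_a(v,v)$.

\begin{pro}
We have $\xi(g,\delta)=\chi(\delta)\cdot\sgn_\rf(\sn(g|\oV_a))$.
\end{pro}

\begin{proof}
Both sides are genuine characters with values in $\mu_8$. By Fact \ref{fct:jordan} it suffices to compare them at $N(\tilde s)$, for one antinorm of each $s$ of order prime to $p$. All terms depend only on $V_s$ and factor over $j$. So assume that $s$ is free and $E=E_j$, and take $\tilde s=a(1-s)$. Put $n=\dim_\rf\oV$ and $m=\dim_\rf\oV_a$.

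Since $q_{\tilde s}(v)=\hf\eta_a((1-s)v,(1-s)v)$, the first of the following identities holds by \S\ref{sub:index}. The second is Zassenhaus' formula \cite[\S2]{Zas62}, applied to $-s$, and the third is \eqref{eq:lchar}:
\begin{align*}
\gamma_\psi(q_{\tilde s})&=\fG^m\sgn_\rf\det(\bar\eta_a/2),\\
\sn(s|\oV_a)&=\det(\bar\eta_a/2)\det(1-s|\oV_a),\\
c(\bar s)^{-1}&=\fG^n\sgn_\rf\det(1-s|\oV).
\end{align*}
Therefore
\[ \xi(N(\tilde s))\cdot\sgn_\rf\sn(s|\oV_a)=\fG^{m+n}\,\sgn_\rf\det(1-s\,|\,\oV\oplus\oV_a). \]
If $E/E_0$ is not ramified, then $\oV_a=\oV$ and $n$ is even, so this equals $1=\chi(\det\tilde s)$. If it is ramified, then $\oV\oplus\oV_a\cong L/\fp_EL$ as $s$-modules, so it equals $\chi(\det a)\chi(\det(1-s))=\chi(\det\tilde s)$.
\end{proof}

\section{Symplectic spaces associated to generic characters}\label{sec:reductive}

\subsection{The setting}\label{sub:setting}

We use the data of \cite[\S\S4.1--4.2]{FK}. These consist of tame twisted Levi subgroups $G=G_1\supseteq G_2\supsetneq\dots\supsetneq G_{n+1}=G^0$, a point $x$ in the image of the building of $G^0$ in the reduced building of $G$, depths $r_1>\dots>r_n>0$, and generic characters $\phi_i$ of $G_{i+1}(F)$. The restriction of $\phi_i$ to depth $r_i$ is given by $\psi\circ X_i$, for a $G_{i+1}$-invariant, $(G_i,G_{i+1})$-generic element $X_i$ of depth $-r_i$. The stabilizer of $x$ in $G^0(F)$ is $G^0_x$.

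Put $X=\sum X_i$. On $V=\Lie(G)/\Lie(G^0)$ we have the form $\eta=X\circ[\ ,\ ]$. Write $V=\bigoplus V_i$ with $V_i=\Lie(G_i)/\Lie(G_{i+1})$, and put
\[ L=\bigoplus_i(V_i)_{x,r_i/2},\qquad L^+=\bigoplus_i(V_i)_{x,r_i/2+}. \]
The Moy--Prasad isomorphism identifies Yu's space $\oV$ and its commutator pairing $\zeta$ with $L/L^+$ and $\psi\circ\eta$; see \cite[\S11]{Yu01}.

Let $T\subset G^0$ be a tame maximal torus whose building contains $x$. Let $R$ be the set of its roots in $V$ and $R_i$ the set of its roots in $V_i$. For $\alpha\in R_i$, the number $\langle X_j,H_\alpha\rangle$ vanishes if $j<i$. It has valuation $-r_i$ if $j=i$, and valuation at least $-r_j>-r_i$ if $j>i$. Thus
\begin{equation}\label{eq:a}
a_\alpha:=\langle X,H_\alpha\rangle\in\langle X_i,H_\alpha\rangle\cdot(1+\fp_\alpha),\qquad \ord(a_\alpha)=-r_i,
\end{equation}
where $\fp_\alpha$ is the maximal ideal of the field of definition $F_\alpha$ of $\alpha$.

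We check that $L$ satisfies \eqref{eq:lattice}. Over a tame Galois extension $F'$ splitting $T$, the space $V$ has a basis of root vectors $Y_\alpha$ such that $Y_\alpha$ and $Y_{-\alpha}$ have opposite depths and $\eta(Y_\alpha,Y_\beta)=a_\alpha\delta_{\alpha,-\beta}$. So the analogues $L'$ and $L'^+$ of our lattices over $F'$ are dual. Now let $v\in V$ satisfy $\eta(v,L)\subset\fp$. Then the $\cO_{F'}$-module $\eta(v,L')$ has trace in $\fp$. By tameness it lies in $\fp_{F'}$, so $v\in L'^+\cap V=L^+$. The other inclusions are clear.

Let $\Gamma$ be the absolute Galois group of $F$, and $\Lambda$ the set of weights of $Z(G^0)$ on $V$. Let $E$ be the algebra of $\Gamma$-equivariant maps $\Lambda\to F^{\mathrm{sep}}$, with $(e^*)_\lambda=e_{-\lambda}$. It acts on $V$ by scalars on the weight spaces. Since $\lambda\ne-\lambda$ for all $\lambda$, we are in the situation of \S\ref{sub:unitary}. The adjoint action is a homomorphism $\jmath:G^0_x\to U_L$. The double cover $G^0_{\pm,x}$ of \cite[\S6]{Kal19} is by construction the pull-back of $U_{L,\pm}$, and we write $\jmath$ also for the map of covers.

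\subsection{Toral elements}\label{sub:toral}

Call $s\in G^0_x$ \emph{toral} if its image in $G_{\mathrm{ad}}(F)$ has finite order prime to $p$, and $s$ lies in a torus $T$ as above. Then $\jmath(s)$ has \emph{diagonal} antinorms. These are the $\Gamma$-equivariant families of scalars $(\tilde s_\alpha)_{\alpha\in R}$ with $\tilde s_\alpha/\tilde s_{-\alpha}=\alpha(s)$, and with $\tilde s_\alpha=1$ whenever $\alpha(s)=1$.

\begin{lem}\label{lem:toral}
A homomorphism $G^0_x\to\mu_8$ that kills all toral elements is trivial.
\end{lem}

\begin{proof}
Central elements are toral, so the homomorphism factors through the compact image of $G^0_x$ in $(G^0/Z(G))(F)$. By Fact \ref{fct:jordan} it suffices to consider elements of order prime to $p$ in this image. Such an element fixes $x$. It therefore lies in a tame maximal torus whose building contains $x$, by \cite[Proposition 2.33 and Corollary 2.37]{Spi08}; compare the proof of \cite[Lemma 3.5]{FKS23}.
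\end{proof}

We recall the two characters that occur in the comparison. For a root or weight $\alpha$, let $F_{\pm\alpha}$ be the field of definition of $\{\pm\alpha\}$. Let $k_\alpha$ and $k_{\pm\alpha}$ be the residue fields, and $e_\alpha,f_\alpha$ the ramification and residue degrees of $F_\alpha/F$. We call $\alpha$ \emph{asymmetric}, \emph{unramified} or \emph{ramified} according as $F_\alpha/F_{\pm\alpha}$ is trivial, unramified quadratic or ramified quadratic. In the last two cases $\kappa_\alpha$ is the norm residue character.

For $\alpha\in R_i$, let $\alpha_0$ be its restriction to $Z(G_{i+1})$, and put $e(\alpha/\alpha_0)=e_\alpha/e_{\alpha_0}$. Let $\ell_\alpha$ be the prime-to-$p$ part of the normalized square length of $\alpha^\vee$ in $G_i$. The element $\hat a_\alpha=\ell_\alpha\langle X_i,H_\alpha\rangle$ lies in $F_{\alpha_0}$.

The character $\chi''_{\alpha_0}$ of $F_{\alpha_0}^\times$ from \cite[\S4.2]{FKS23} is trivial if $\alpha_0$ is asymmetric, and unramified quadratic if $\alpha_0$ is unramified. If $\alpha_0$ is ramified, it is $\sgn_{k_{\alpha_0}}$ on units and satisfies $\chi''_{\alpha_0}(\hat a_\alpha)=\fG^{f_{\alpha_0}}$; here we have used the Hasse--Davenport relation. Composing with norm maps gives $\chi$-data for $\Lambda$, hence a genuine character $\chi_{G^0}$ with values in $\mu_4$. If $\tilde s$ is diagonal and $\jmath(\dot s)=N(\tilde s)$, then
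\begin{equation}\label{eq:chi}
\chi_{G^0}(\dot s)=\prod_{\alpha\in R/\Gamma}\chi''_{\alpha_0}\big(N_{F_\alpha/F_{\alpha_0}}\tilde s_\alpha\big).
\end{equation}

By \cite[Definition 3.1 and Theorem 3.4]{FKS23}, the sign character $\epsilon=\prod_i\epsilon_x^{G_i/G_{i+1}}$ is given on toral elements by $\epsilon(s)=\prod_\alpha\epsilon_\alpha(s)$. The product runs over the orbits of $\Gamma\times\{\pm1\}$ in $R$ with $\alpha(s)\ne1$, and the factors are as follows.

For $\alpha\in R_i$, put $m_\alpha=1$ if $r_i/2$ is a jump of the Moy--Prasad filtration of $\mathfrak g_\alpha(F_\alpha)$ at $x$, and $m_\alpha=0$ otherwise. Put $n_\alpha=e(\alpha/\alpha_0)$ if $\alpha_0$ is ramified, and $n_\alpha=0$ otherwise. If $\alpha$ is asymmetric or unramified, then
\begin{equation}\label{eq:eps1}
\epsilon_\alpha(s)=\sgn_\alpha(\alpha(s))^{m_\alpha+n_\alpha},
\end{equation}
where $\sgn_\alpha$ is the quadratic character of $k_\alpha^\times$, respectively of the norm one group $k_\alpha^1$. If $\alpha$ is ramified, then $\alpha(s)=-1$ and
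\begin{equation}\label{eq:eps2}
\epsilon_\alpha(s)=\kappa_\alpha(b_\alpha)\cdot(-1)^{f_\alpha+1}\sgn_{k_\alpha}(e_\alpha\ell_\alpha)\cdot\sgn_{k_\alpha}(-1)^{(e(\alpha/\alpha_0)-1)/2}.
\end{equation}
Here $\kappa_\alpha(b_\alpha)$ is the toral invariant. For any symmetric $\alpha$, one defines $b_\alpha\in F_{\pm\alpha}^\times$ by $[Y,\sigma_\alpha Y]=b_\alpha H_\alpha$, where $0\ne Y\in\mathfrak g_\alpha(F_\alpha)$ and $\sigma_\alpha$ generates the Galois group of $F_\alpha/F_{\pm\alpha}$. The erratum described in \cite[\S1.5]{FK} concerns the construction of $\epsilon$ and does not affect these values.

\subsection{The genuine homomorphism}

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item There is a unique genuine homomorphism $\tilde\jmath:G^0_{\pm,x}/G^0_{x,0+}\to\WM(\oV)$ lifting $\bar\jmath$ with the following property. If $\dot s$ lies over $s\in G^0_x$, if $\jmath(s)$ has finite order prime to $p$, and if $\jmath(\dot s)=N(\tilde s)$ for an antinorm $\tilde s$, then
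\[ \tilde\jmath(\dot s)=\gamma_\psi(q_{\tilde s})\boxtimes\bar\jmath(s). \]
Uniqueness holds even if this is required only for toral $s$ and diagonal $\tilde s$.
\item The homomorphism $\tilde\jmath$ is independent of $\psi$ and of the $X_i$.
\item Every $\dot g\in G^0_{\pm,x}$ can be written as $(-1)^m\dot s\dot u$, where $-1$ generates the kernel of the cover, $\dot s$ is as in (1), $\jmath(\dot u)$ is topologically unipotent, and $\jmath(u)$ commutes with $\jmath(s)$. For any such decomposition,
\[ \tilde\jmath(\dot g)=(-1)^m\,\gamma_\psi(q_{\tilde s})\,\tilde\gamma(q_{\bar\jmath(u)}|\oV^{s})\boxtimes\bar\jmath(g). \]
\item We have $\tilde\jmath^*\FW=\bar\jmath^*\LW\otimes\chi_{G^0}^{-1}\otimes\epsilon$.
\end{enumerate}
\end{thm}

In \cite[Theorem 4.2.3]{FK} the condition in (1) is imposed for antinorms attached to certain tame maximal tori of $U$, among them the diagonal ones. So (1) contains both the existence and the uniqueness asserted there.

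\begin{proof}
(1) Put $\tilde\jmath=J\circ\jmath$, with $J$ from Theorem \ref{thm:unitary}. The pro-$p$ group $G^0_{x,0+}$ acts trivially on $\oV$. So $\tilde\jmath$ maps it to $\mu_8$, and hence kills it by Fact \ref{fct:jordan}. Uniqueness is Lemma \ref{lem:toral}.

(2) Let $\psi',X_i'$ be other choices, with $\psi'(y)=\psi(cy)$. Replacing them by $\psi,cX_i'$ changes none of the Weil indices in (1), so we may assume $\psi'=\psi$. Then $X'_i-X_i$ has depth greater than $-r_i$, and \eqref{eq:a} gives $a'_\alpha/a_\alpha\in1+\fp_\alpha$. Let $t_\alpha=t_{-\alpha}\in1+\fp_\alpha$ be the square root of this ratio. The diagonal operator $t$ is defined over $F$, commutes with every diagonal $\tilde s$, and satisfies $\eta'(v,w)=\eta(tv,tw)$. So $q'_{\tilde s}$ is isometric to $q_{\tilde s}$, and the uniqueness in (1) applies.

(3) The decomposition comes from Fact \ref{fct:jordan} for the compact group $\jmath(G^0_x)$, and the formula is Theorem \ref{thm:unitary}(3).

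(4) By \eqref{eq:xi} we must show that $(\xi\circ\jmath)\cdot\chi_{G^0}=\epsilon$. Both sides are non-genuine characters with values in $\mu_8$. By Lemma \ref{lem:toral} it is enough to prove
\[ \gamma_\psi(q_{\tilde s})\cdot c(\bar\jmath(s))^{-1}\cdot\chi_{G^0}(\dot s)=\epsilon(s) \]
for toral $s$ and one diagonal antinorm $\tilde s$, with $\jmath(\dot s)=N(\tilde s)$. By \eqref{eq:lchar} and \eqref{eq:chi}, each term is a product over the orbits of $\Gamma\times\{\pm1\}$ in $R$ with $\alpha(s)\neq1$. We compute the three contributions of one such orbit, with $\alpha\in R_i$.

We first record what the cases have in common. If $\alpha$ is symmetric, the corresponding summand of $V$ is $F_\alpha Y$, and on it
\begin{equation}\label{eq:qalpha}
q_{\tilde s}(yY)=\tr_{F_{\pm\alpha}/F}\big((\tilde s_\alpha-\tilde s_{-\alpha})\,b_\alpha a_\alpha\cdot y\,\sigma_\alpha(y)\big).
\end{equation}
If $Y$ has depth $t$, then so does $\sigma_\alpha Y$, and $\ord(b_\alpha a_\alpha)=2t-r_i$. Hence the normalized valuation of $b_\alpha a_\alpha$ in $F_\alpha$ is even exactly when $m_\alpha=1$.

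For any $\alpha$, the orbit contributes to $\oV$ only if $m_\alpha=1$. It then contributes a plane over $k_{\pm\alpha}$, on which $s$ has eigenvalues $z^{\pm1}$, where $z\ne1$ is the reduction of $\alpha(s)$. By \eqref{eq:lchar} its contribution to $c$ is
\begin{equation}\label{eq:plane}
\sgn_{k_{\pm\alpha}}\big((z-1)^2/z\big)^{m_\alpha}.
\end{equation}
Finally, $\chi''_{\alpha_0}\circ N_{F_\alpha/F_{\alpha_0}}$ equals $\sgn_{k_\alpha}^{n_\alpha}$ on units.

\underline{Case 1: $\alpha$ is asymmetric.} Take $\tilde s_\alpha=\alpha(s)$ and $\tilde s_{-\alpha}=1$. The form is hyperbolic. The three contributions are $1$, $\sgn_\alpha(z)^{m_\alpha}$ and $\sgn_\alpha(z)^{n_\alpha}$, and their product is \eqref{eq:eps1}.

\underline{Case 2: $\alpha$ is unramified.} Take $\tilde s_\alpha$ to be a unit, with reduction $w$. Then $z=w/\sigma_\alpha w$ and $\sgn_\alpha(z)=\sgn_{k_\alpha}(w)$, and $\tilde s_\alpha-\tilde s_{-\alpha}$ is a unit. By \eqref{eq:normform} and \eqref{eq:normvalue}, the Weil index of \eqref{eq:qalpha} is $(-1)^{m_\alpha}$. Next,
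\[ (z-1)^2/z=(w-\sigma_\alpha w)^2/(w\,\sigma_\alpha w), \]
and the numerator is a non-square in $k_{\pm\alpha}$. So \eqref{eq:plane} equals $(-\sgn_\alpha(z))^{m_\alpha}$. The third contribution is $\sgn_\alpha(z)^{n_\alpha}$, and the product is again \eqref{eq:eps1}.

\underline{Case 3: $\alpha$ is ramified.} Elements of trace zero in $F_\alpha^\times$ have odd valuation. Applied to $b_\alpha a_\alpha$, this shows $m_\alpha=0$. Applied to $\hat a_\alpha\in F_{\alpha_0}$, it shows that $e(\alpha/\alpha_0)$ is odd. The weight $\alpha_0$ is ramified as well, since an element of inertia sends $\alpha$ to $-\alpha$.

Take $\tilde s_\alpha=\hat a_\alpha^{-1}$. By \eqref{eq:a}, the coefficient in \eqref{eq:qalpha} is $2b_\alpha/\ell_\alpha$ up to a principal unit. By \eqref{eq:normform} and \eqref{eq:normvalue}, the Weil index is
\[ \kappa_\alpha(b_\alpha)\,\sgn_{k_\alpha}(e_\alpha\ell_\alpha)\,(-1)^{f_\alpha+1}\,\fG^{f_\alpha}. \]
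The contribution to $\chi_{G^0}$ is
\[ \chi''_{\alpha_0}(\hat a_\alpha)^{-[F_\alpha:F_{\alpha_0}]}=\fG^{-f_\alpha e(\alpha/\alpha_0)}. \]
Since $\fG^{2f_\alpha}=\sgn_{k_\alpha}(-1)$, the product is \eqref{eq:eps2}.
\end{proof}

\begin{rem}
For $n=1$ the proof applies unchanged to a good element $X$ in the sense of \cite[\S3]{FKS23}, with the Lie bracket taken in the simply connected cover of the derived group. This gives \cite[Theorem 3.3.1]{FK}.

Moreover, the computation in (4) shows that $(\xi\circ\jmath)\cdot\chi_{G^0}$ is a character with the values \eqref{eq:eps1} and \eqref{eq:eps2} on toral elements, without assuming that such a character exists. Its square is trivial by Lemma \ref{lem:toral}. So we also obtain a new proof of \cite[Theorem 3.4]{FKS23}.
\end{rem}

\appendix
\section{Weil indices and finite Weil representations}\label{app}

\subsection{Review of the Weil index}\label{sub:index}

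Let $q$ be a quadratic form on an $F$-vector space and let $M$ be a lattice. As $p$ is odd, $M$ has an orthogonal basis. So $\int_M\psi(q)$ is a product of one-dimensional Gauss integrals. In particular it is non-zero and its phase lies in $\mu_4$.

Suppose that $q$ is non-degenerate and that $M$ contains its dual $M^+$ for the polar form of $q$, defined as in \eqref{eq:lattice}. Then this phase is the Weil index \cite[\S27]{Wei64}:
\[ \gamma_\psi(q)=\ph\int_M\psi(q)=\ph\sum_{v\in M/M^+}\psi(q(v)). \]
The Weil index is a character of the Witt group. For a degenerate form one first divides by the radical.

Put $\fG=\ph\sum_{y\in\rf}\psi(y^2)$, so that $\fG^2=\sgn_\rf(-1)$. The Gauss sum of a non-degenerate $m$-dimensional form $\bar q$ over $\rf$ has phase $\fG^m\sgn_\rf(\det\bar q)$. By the Hasse--Davenport relation, the analogue of $\fG$ for an extension of $\rf$ of degree $f$ is $(-1)^{f+1}\fG^f$.

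Let $F'/F$ be finite separable. Let $E'/F'$ be a quadratic field extension, with norm $N$ and norm residue character $\kappa$. For $b\in F'^\times$ we have
\begin{equation}\label{eq:normform}
\gamma_\psi\big(\tr_{F'/F}(bN)\big)=\kappa(b)\,\gamma_\psi\big(\tr_{F'/F}N\big);
\end{equation}
see \cite[\S28]{Wei64} or \cite[Lemma 1.2]{JL70}.

If $F'/F$ is tame, with ramification degree $e$, residue degree $f$ and residue field $k'$, we may take $M=\cO_{E'}$ and $M^+=\fp_{E'}$. The trace reduces to $e\cdot\tr_{k'/\rf}$, and the finite Gauss sum gives
\begin{equation}\label{eq:normvalue}
\gamma_\psi\big(\tr_{F'/F}N\big)=
\begin{cases}-1,&E'/F'\text{ unramified},\\ \sgn_{k'}(e)\,(-1)^{f+1}\fG^f,&E'/F'\text{ ramified}.\end{cases}
\end{equation}

\subsection{The Fourier--Weil representation}\label{sub:fweil}

Let $A$ be a finite $\mathbb F_p$-vector space with a non-degenerate alternating bicharacter $\zeta$. Write $\zeta^{1/2}$ for its square root in $\mu_p$. The Heisenberg representation is irreducible and satisfies
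\[ \rho(v)\rho(w)=\zeta^{1/2}(v,w)\rho(v+w),\qquad \tr\rho(v)=0\quad(v\ne0). \]
The group $\WM(A)$ consists of the symbols $z\boxtimes g$ with $z\in\mu_8$ and $g\in\Sp(A)$. Its cocycle is the renormalized Weil index of the Maslov index of the graphs of $1$, $g$ and $gh$. Explicitly, it is the phase of
\begin{equation}\label{eq:cocycle}
\sum_{a,b,u\in A}\zeta^{1/2}\big(a,(g-1)b-(gh-1)u\big)\,\zeta^{1/2}\big(b,(h-1)u\big).
\end{equation}
This is multiplicative in orthogonal sums. So
\[ (z_1\boxtimes g_1)\oplus(z_2\boxtimes g_2)=z_1z_2\boxtimes(g_1\oplus g_2) \]
defines a homomorphism $\WM(A_1)\times\WM(A_2)\to\WM(A_1\oplus A_2)$.

The Fourier--Weil representation of $\WM(A)$ acts on the space of $\rho$. By Thomas' character formula (\cite[Theorem 2B]{Tho08}, \cite[Theorem B]{Tho13}) it is characterized by
\begin{equation}\label{eq:fweil}
\begin{gathered}
\FW(z\boxtimes g)\,\rho(v)=\rho(gv)\,\FW(z\boxtimes g),\\
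\tr\FW(z\boxtimes g)=z\,|A^g|^{1/2}.
\end{gathered}
\end{equation}
The operator
\[ S(g)=\sum_{v\in A}\rho(gv)\rho(-v)=\sum_{v\in A}\zeta^{1/2}(v,gv)\,\rho((g-1)v) \]
has the same intertwining property and has positive trace. Hence $S(g)\sim\FW(1\boxtimes g)$.

\begin{rem}
The sign conventions in \eqref{eq:cocycle} and \eqref{eq:fweil} can be checked against each other directly. Up to a positive factor, $\tr(S(g)S(h))$ is the sum of $\zeta^{1/2}(v,gv)\zeta^{1/2}(u,hu)$ over the pairs with $(g-1)v+(h-1)u=0$. With $b=hu-v$, the condition becomes $(g-1)b=(gh-1)u$ and the summand becomes $\zeta^{1/2}(b,(h-1)u)$. This is what remains of \eqref{eq:cocycle} after summing over $a$.
\end{rem}

\subsection{Unipotent elements}\label{sub:unip}

For $u\in\Sp(A)$ and a $u$-stable subspace $A'$, put
\[ \tilde\gamma(q_u|A')=\ph\sum_{v\in A'}\zeta^{1/2}(uv,v). \]
This is the renormalized Weil index of $q_u(v)=\zeta(uv,v)$ on $A'$.

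\begin{lem}\label{lem:unip}
Let $s,u\in\Sp(A)$ commute, with $s$ of order prime to $p$ and $u$ of $p$-power order. Let $\dot u\in\WM(A)$ be the unique lift of $u$ of $p$-power order. Then
\[ (1\boxtimes s)\,\dot u=\tilde\gamma(q_u|A^s)\boxtimes su. \]
\end{lem}

\begin{proof}
Since $A=A^s\oplus(s-1)A$, we may assume that $A^s=0$ or that $s=1$.

Let $A^s=0$. Then also $A^{su}=0$, because $s$ is a power of $su$. Write $(1\boxtimes s)\dot u=z\boxtimes su$. By its uniqueness, $\dot u$ commutes with $1\boxtimes s$. The eigenvalues of $\FW(\dot u)$ are roots of unity of $p$-power order. So the traces of $z\boxtimes su$ and of $1\boxtimes s$ are congruent modulo any prime above $p$. By \eqref{eq:fweil} these traces are $z$ and $1$. As $z\in\mu_8$ and $p$ is odd, $z=1$.

Now let $s=1$. The previous case, applied to $-1$, gives $\dot u=(1\boxtimes-1)^{-1}(1\boxtimes-u)$. The operator $\Pi=\FW(1\boxtimes-1)^{-1}$ has trace $1$, and hence so does $\Pi\rho(w)=\rho(-w/2)\,\Pi\,\rho(w/2)$ for every $w$. Therefore
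\[ \tr\FW(\dot u)\sim\tr\big(\Pi\,S(-u)\big)=\sum_{v\in A}\zeta^{1/2}(uv,v).\qedhere \]
\end{proof}

\subsection{The linear Weil representation}\label{sub:lweil}

This subsection is needed only for the comparison statements. Let $\LW$ be G\'erardin's Weil representation of $\Sp(A)$. By Schur's lemma $\LW(g)=c(g)\,\FW(1\boxtimes g)$, where $c(g)$ is the phase of $\tr\LW(g)$.

We have $c(g)\in\mu_8$ for all $g$. It suffices to see this for a transvection $u$, since these generate $\Sp(A)$. Choose a Lagrangian subspace $A'$ with $(u-1)A\subset A'\subset A^u$. On the line fixed by $\rho(A')$, the operator $\LW(u)$ acts trivially \cite[Theorem 2.4(b)]{Ger77}, while $S(u)$ acts by a quadratic Gauss sum. So $c(u)\in\mu_4$.

For $s$ of order prime to $p$, put $A_s=(s-1)A$. The character formula \cite[Theorem 1A]{Tho08} reads
\begin{equation}\label{eq:lchar}
c(s)=\sgn_k\big((-1)^{\dim_k(A_s)/2}\det\nolimits_k(1-s\,|A_s)\big)
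\end{equation}
with $k=\mathbb F_p$. Since $\sgn_{\mathbb F_p}\circ N_{k/\mathbb F_p}=\sgn_k$, the formula holds for any finite field $k$ over which $A_s$ is an even-dimensional vector space and $s$ is linear. The right-hand side is multiplicative in $s$-stable orthogonal sums.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{FKS23}

\bibitem[FK26]{FK} J.~Fintzen and T.~Kaletha, \emph{Supercuspidal representations and types via double covers and the Fourier--Weil representation}, arXiv:2611.31396.

\bibitem[FKS23]{FKS23} J.~Fintzen, T.~Kaletha, and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023), 2241--2301.

\bibitem[G\'er77]{Ger77} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem[GH07]{GH07} S.~Gurevich and R.~Hadani, \emph{The geometric Weil representation}, Selecta Math. (N.S.) \textbf{13} (2007), 465--481.

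\bibitem[How88]{How88} R.~Howe, \emph{The oscillator semigroup}, The mathematical heritage of Hermann Weyl, Proc. Sympos. Pure Math. \textbf{48}, Amer. Math. Soc., 1988, 61--132.

\bibitem[JL70]{JL70} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[Kal19]{Kal19} T.~Kaletha, \emph{On $L$-embeddings and double covers of tori over local fields}, arXiv:1907.05173.

\bibitem[Kud94]{Kud94} S.~S.~Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994), 361--401.

\bibitem[Mur01]{Mur01} A.~Murase, \emph{On metaplectic representations of unitary groups: I. Splitting}, Proc. Japan Acad. Ser. A \textbf{77} (2001), 59--62.

\bibitem[Oi18]{Oi18} M.~Oi, \emph{Depth preserving property of the local Langlands correspondence for non-quasi-split unitary groups}, arXiv:1807.08232.

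\bibitem[Pan01]{Pan01} S.-Y.~Pan, \emph{Splittings of the metaplectic covers of some reductive dual pairs}, Pacific J. Math. \textbf{199} (2001), 163--226.

\bibitem[Spi08]{Spi08} L.~Spice, \emph{Topological Jordan decompositions}, J. Algebra \textbf{319} (2008), 3141--3163.

\bibitem[Tak26]{Tak26} Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Tho08]{Tho08} T.~Thomas, \emph{The character of the Weil representation}, J. London Math. Soc. (2) \textbf{77} (2008), 221--239.

\bibitem[Tho13]{Tho13} T.~Thomas, \emph{Weil representation and transfer factor}, Algebra Number Theory \textbf{7} (2013), 1535--1570.

\bibitem[Wei64]{Wei64} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Yu01]{Yu01} J.-K.~Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

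\bibitem[Zas62]{Zas62} H.~Zassenhaus, \emph{On the spinor norm}, Arch. Math. \textbf{13} (1962), 434--451.

\end{thebibliography}

\end{document}
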